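\documentclass[12pt]{amsart}
\usepackage{amssymb,eucal}
\calclayout

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{qst}{Question}

\newcommand{\ot}{\otimes}
\newcommand{\oc}{\mathbin{\square}}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cohom}{Cohom}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{{\boldsymbol{\mathcal S}}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gI}{\mathfrak I}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
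\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\boJ}{\mathbb J}
\newcommand{\boG}{\mathbb G}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\si}{\mathsf{si}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\modl}{\text{\textup{\textsf{--mod}}}}
\newcommand{\comodl}{\text{\textup{\textsf{--comod}}}}
\newcommand{\contra}{\text{\textup{\textsf{--contra}}}}
\newcommand{\simodl}{\text{\textup{\textsf{--simod}}}}
\newcommand{\sicntr}{\text{\textup{\textsf{--sicntr}}}}

\begin{document}

\title[Semimodules and semicontramodules over an arbitrary ring]
{The semimodule-semicontramodule correspondence \\
over an arbitrary base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski's equivalence between the semiderived categories of
semimodules and semicontramodules over a semialgebra over a coring
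requires the base ring to have finite homological dimension.
We remove this hypothesis.
For an arbitrary base ring, we define quotient categories of the two
homotopy categories and prove that they are equivalent.
They lie between the absolute derived and the conventional derived
categories, and they are the semiderived categories when the dimension
is finite.

We also show that the stronger statement, in which all coacyclic and
contraacyclic complexes are to be annihilated, is false in general,
and give a criterion for it to hold.
The counterexample is a coring, projective on both sides, over which
not every comodule is a quotient of a flat one.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the role of the base ring in the
semimodule-semicontramodule correspondence.
Let $\C$ be a coring over a ring $A$ and $\cS$ be a semialgebra
over~$\C$.
Under the conditions recalled in~\ref{setting}, left
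$\cS$-semimodules and left $\cS$-semicontramodules form two abelian
categories, connected by adjoint functors $\Psi$ and~$\Phi$.
The main result of Positselski's book \cite[Corollary~6.3]{P} says
that these functors induce an equivalence of the semiderived categories
$$
 \sD^\si(\cS\simodl)\simeq\sD^\si(\cS\sicntr),
$$
provided that $A$ has finite left homological dimension.
For $\cS=\C$, this is the equivalence between the coderived category
of comodules and the contraderived category of contramodules.

The book asks for a correspondence free of the dimension hypothesis,
already in the case $\cS=\C$ \cite[Introduction and Question~5.4]{P}.
Finding the appropriate categories is part of the problem.
According to \cite[Remark~2.2]{P}, one should obtain the conventional
derived category when $\C=A$, and the coderived category when $A$ is
a field.

The earlier results in this direction known to us are of two kinds.
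Those of the first kind keep the coderived and contraderived categories
and put other restrictions on~$A$.
Corings over Gorenstein rings are treated in \cite[Question~5.4]{P}.
Corings with a dualizing complex, over rings satisfying Noetherianity
and coherence conditions, are treated in \cite[Section~B.4]{Pcosh},
extending the equivalence of Iyengar and Krause~\cite{IK}.
The results of the second kind belong to the $\infty$-tilting theory
of Positselski and \v S\v tov\'\i\v cek \cite{PS}
(see also \cite[Section~10.3]{PS0} and~\cite{Pps}).
This theory needs no dimension hypothesis to produce equivalences
between the derived categories of certain exact \emph{subcategories}
of two abelian categories.
It identifies them with quotients of the categories of all complexes
when one subcategory is closed under infinite direct sums and the other
one under infinite products.

Our main theorem (Theorem~\ref{main-theorem}) assumes nothing
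about~$A$.
We define the \emph{relative semiderived categories} as Verdier
quotients of the homotopy categories of all semimodules and all
semicontramodules, and construct an equivalence
$$
 \sD^\rel(\cS\simodl)\simeq\sD^\rel(\cS\sicntr).
$$
Only acyclic complexes are annihilated in these categories, exact
triples of complexes give distinguished triangles, and the $\Ext$
groups of the two abelian categories are preserved.
When $A$ has finite left homological dimension, we recover the theorem
of~\cite{P}.
When $\C=A$, we get the conventional derived categories.
The remaining hypotheses are just those used in~\cite{P} to make
the two categories abelian.

The main step is an exact functorial embedding of any semimodule into
a semimodule that is a direct summand of a coinduced comodule
(Lemma~\ref{embedding}).
It refines the construction of \cite[Lemma~1.3.3]{P} along the lines of
Kelly's construction of free algebras over a pointed
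endofunctor~\cite{Kel}.

One would prefer the two categories to be quotients of the coderived
and the contraderived category, that is, pseudo-derived categories in
the sense of~\cite{Pps}.
\emph{This is impossible in general.}
We construct a coring and a nonacyclic complex of injective comodules
over it that $\Psi$ takes to a contraacyclic complex
(Theorem~\ref{counterexample}).
Theorem~\ref{criterion} gives a necessary and sufficient condition for
the stronger form of the correspondence.
The condition holds whenever there are enough $A$-projective comodules
and enough $A$-injective contramodules.
Over our coring there are not even enough $A$-flat comodules; so the
hypothesis to this effect in \cite[Section~5]{Pflat} is not automatic
for corings projective on both sides.

We do not extend the double-sided derived functor $\mathrm{SemiTor}$
to arbitrary base rings.
The last result shows that the flat resolutions on which its
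construction in~\cite{P} is based need not exist.

Section~0 lists the results we cite and gives the main definition.
Two exact categories are studied in Section~1, and resolutions are
constructed in Section~2.
The correspondence is proven in Section~3.
Section~4 contains the counterexamples.

\setcounter{section}{-1}
\section{Preliminaries and Summary}

\subsection{Semimodules and semicontramodules} \label{setting}
We use the terminology of~\cite{P}.
Throughout the paper, $A$ is an associative ring, $\C$ is a coring
over $A$ that is a projective left and a flat right $A$-module, and
$\cS$ is a semialgebra over $\C$ that is a coprojective left and
a coflat right $\C$-comodule.
The case $\cS=\C$ is allowed.
Modules of all kinds are left ones unless stated otherwise.
The following facts are established in~\cite{P} with no assumptions
on~$A$.

\subsubsection{} \label{co-facts}
The categories $\cS\simodl$ and $\C\comodl$ are abelian, and
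the forgetful functors $\cS\simodl\to\C\comodl\to A\modl$ are exact
and preserve inductive limits.
The first one has the exact left adjoint $T=\cS\oc_\C{-}$.
The second one has the exact right adjoint $V\mapsto\C\ot_AV$, whose
values are called the \emph{coinduced} comodules.
There are enough injective comodules; these are the direct summands of
the comodules coinduced from injective $A$-modules
\cite[1.1.2, 1.3.1, 5.1.5]{P}.

\subsubsection{} \label{contra-facts}
The categories $\cS\sicntr$ and $\C\contra$ are abelian, and
the forgetful functors $\cS\sicntr\to\C\contra\to A\modl$ are exact
and preserve projective limits.
The first one has the exact right adjoint $\Cohom_\C(\cS,{-})$.
The second one has the exact left adjoint $V\mapsto\Hom_A(\C,V)$, whose
values are called the \emph{induced} contramodules.
There are enough projective contramodules; these are the direct summands
of the contramodules induced from projective $A$-modules
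\cite[3.1.2, 3.3.1, 5.1.5]{P}.

\subsubsection{} \label{adjunction}
The functor $\Phi_\C=\C\odot_\C{-}$ from contramodules to comodules is
left adjoint to $\Psi_\C=\Hom_\C(\C,{-})$.
These functors take $\Hom_A(\C,V)$ and $\C\ot_AV$ to one another,
naturally in $V$, and the adjunction morphisms are isomorphisms on
these objects \cite[5.1.2--5.1.3]{P}.

The functor $\Phi_\cS=\cS\circledcirc_\cS{-}$ from semicontramodules to
semimodules is left adjoint to $\Psi_\cS=\Hom_\cS(\cS,{-})$.
On the underlying contramodules and comodules these functors are
$\Phi_\C$ and $\Psi_\C$ \cite[6.1.4, 6.2]{P}.
The two identifications are induced by the semiunit $\C\to\cS$, and
the adjunction morphisms are given by $s\ot f\mapsto f(s)$ and
$p\mapsto(s\mapsto s\ot p)$; so the adjunction morphisms agree as well.
We write simply $\Phi$ and $\Psi$ in both cases.

\subsection{Exotic derived categories}

\subsubsection{} \label{second-kind}
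Total complexes of exact triples of complexes generate the thick
subcategory of \emph{absolutely acyclic} complexes in the homotopy
category $\Hot(\mathsf A)$ of an abelian category~$\mathsf A$.
The smallest triangulated subcategory containing them and closed under
infinite direct sums (respectively, products) consists of
the \emph{coacyclic} (respectively, \emph{contraacyclic}) complexes.
Here direct sums (respectively, products) are assumed to be exact.
The quotient categories by the latter two subcategories are
$\sD^\co(\mathsf A)$ and $\sD^\ctr(\mathsf A)$.
The semiderived categories $\sD^\si(\cS\simodl)$ and
$\sD^\si(\cS\sicntr)$ are the quotients by the complexes that are
coacyclic over $\C$ and contraacyclic over $\C$, respectively.
We use two facts \cite[Lemmas~2.1, 4.1, and~5.4]{P}.
\begin{enumerate}
\item[(i)] The direct sum total complex of an exact sequence of complexes
$0\to X_0^\bu\to X_1^\bu\to\dotsb$ is coacyclic.
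The product total complex of an exact sequence of complexes
$\dotsb\to X_1^\bu\to X_0^\bu\to0$ is contraacyclic.
\item[(ii)] Any morphism from a coacyclic complex to a complex of
injective objects is homotopic to zero.
So is any morphism from a complex of projective objects to
a contraacyclic complex.
\end{enumerate}

\subsubsection{} \label{exact-acyclic}
Let $\sE$ be a full subcategory of an abelian category, closed under
extensions and direct summands.
A complex over $\sE$ is \emph{$\sE$-acyclic} if it is exact and its
objects of cocycles belong to~$\sE$.
Such complexes form a thick subcategory of $\Hot(\sE)$, closed under
homotopy equivalences and containing the total complexes of exact
triples of complexes over $\sE$ (see \cite[Section~10]{Bu}
and~\cite[2.1]{P}).

\subsection{Relative semiderived categories} \label{definition}
Let $\sK$ be the category of direct summands of coinduced comodules, and
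$\sL$ be the category of direct summands of induced contramodules.
In~\cite{P} their objects are called quite $\C/A$-injective and quite
$\C/A$-projective.
The class $\sK$ is closed under infinite direct sums, and $\sL$ is
closed under infinite products.
Denote by $\sK_\cS$ the category of semimodules whose underlying
comodules are in $\sK$, and by $\sL_\cS$ the category of
semicontramodules whose underlying contramodules are in~$\sL$.
By~\ref{adjunction}, the functors $\Psi$ and $\Phi$ restrict to
mutually inverse equivalences
\begin{equation} \label{underived}
 \sK_\cS\simeq\sL_\cS.
\end{equation}

Let $\sE$ be the smallest class of comodules containing $\sK$ and closed
under extensions and direct summands.
Let $\sF$ be the smallest class of contramodules containing $\sL$ and
closed under extensions and direct summands.
We do \emph{not} close these two classes under any infinite operations.

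We will see in~\ref{resolutions} that the embedding
$\Hot(\sK_\cS)\to\Hot(\cS\simodl)$ has a left adjoint $\boJ$, and
the embedding $\Hot(\sL_\cS)\to\Hot(\cS\sicntr)$ has a right
adjoint~$\boG$.
Call a complex of semimodules $\M^\bu$ \emph{relatively coacyclic} if
$\boJ(\M^\bu)$ is $\sE$-acyclic as a complex of comodules.
Call a complex of semicontramodules $\gP^\bu$ \emph{relatively
contraacyclic} if $\boG(\gP^\bu)$ is $\sF$-acyclic as a complex of
contramodules.
The \emph{relative semiderived categories} $\sD^\rel(\cS\simodl)$ and
$\sD^\rel(\cS\sicntr)$ are the quotients of the homotopy categories by
these two classes of complexes.

\section{Exact Categories of Comodules and Contramodules}

\subsection{Closure properties} \label{closure}

\begin{lem}
\textup{(a)} The class\/ $\sE$ is closed under cokernels of injective
morphisms. \par
\textup{(b)} The class\/ $\sF$ is closed under kernels of surjective
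morphisms.
\end{lem}

\begin{proof}
Part~(a): let $\sE'$ consist of all $\M\in\sE$ that embed into
an injective comodule with the cokernel in~$\sE$.
Since $\sE$ contains the injective comodules, Schanuel's lemma shows
that this condition does not depend on the embedding.
Hence $\sE'$ is closed under direct summands.
It is closed under extensions by the horseshoe lemma.
It contains $\C\ot_AV$, as one sees by embedding $V$ into an injective
$A$-module.
Thus $\sE'=\sE$.

Now let $\M'\to\M\to\M''$ be an exact triple with $\M'$, $\M\in\sE$, and
let $\M'\to\cI$ be an embedding into an injective comodule.
The pushout of $\cI\leftarrow\M'\to\M$ is an extension of $\cI/\M'$ by
$\M$, so it belongs to~$\sE$.
It is also an extension of $\M''$ by $\cI$, which splits.
Therefore $\M''\in\sE$.
Part~(b) is dual.
\end{proof}

\subsection{Equivalence of exact categories} \label{exact-equivalence}
The next Lemma is a form of the $\infty$-tilting-cotilting
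correspondence of~\cite{PS}.
We give the direct argument.

\begin{lem}
The functors\/ $\Psi$ and\/ $\Phi$ restrict to mutually inverse
equivalences between\/ $\sE$ and\/ $\sF$ preserving exact triples.
In particular, a complex\/ $\M^\bu$ over\/ $\sE$ is\/ $\sE$-acyclic if
and only if\/ $\Psi(\M^\bu)$ is\/ $\sF$-acyclic.
\end{lem}

\begin{proof}
We have $\Ext^1_\C(\C,\,\C\ot_AV)\simeq\Ext^1_A(\C,V)=0$, because $\C$
is a projective left $A$-module.
So $\Ext^1_\C(\C,{-})$ vanishes on $\sE$, and $\Psi$ preserves exact
triples in~$\sE$.
Let $P_\bu$ be a projective resolution of an $A$-module~$V$.
Then $\Hom_A(\C,P_\bu)$ is a projective resolution of the contramodule
$\Hom_A(\C,V)$.
The functor $\Phi$ takes it to $\C\ot_AP_\bu$, which is a resolution
because $\C$ is a flat right $A$-module.
So the first left derived functor of $\Phi$ vanishes on $\sF$, and
$\Phi$ preserves exact triples in~$\sF$.

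Consider the class of all $\M\in\sE$ such that $\Psi(\M)\in\sF$ and
$\Phi\Psi(\M)\to\M$ is an isomorphism.
It contains $\sK$ and is closed under direct summands.
It is closed under extensions by the previous paragraph and the five
lemma.
So it is the whole of~$\sE$.
The dual argument applies to~$\sF$.
\end{proof}

\subsection{Finite homological dimension} \label{finite-dimension}
Assume, in this subsection only, that $A$ has finite left homological
dimension~$d$.
The following argument is adapted from \cite[5.4]{P}.

\begin{lem}
\textup{(a)} A complex over\/ $\sE$ is\/ $\sE$-acyclic if and only if
it is coacyclic as a complex of comodules. \par
\textup{(b)} A complex over\/ $\sF$ is\/ $\sF$-acyclic if and only if
it is contraacyclic as a complex of contramodules.
\end{lem}

\begin{proof}
Part~(a): coinduced comodules have injective dimension at most $d$, hence
so do all objects of~$\sE$.
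Any complex of comodules embeds into a complex of injective ones.
So for a complex $\M^\bu$ over $\sE$ there is an exact sequence
$0\to\M^\bu\to\cI_0^\bu\to\dotsb\to\cI_d^\bu\to0$ with complexes of
injective comodules~$\cI_p^\bu$.
By Lemma~\ref{closure}, it is composed of exact triples of complexes
over~$\sE$.
Let $\cI^\bu$ be the total complex of $\cI_0^\bu\to\dotsb\to\cI_d^\bu$.
The cone of $\M^\bu\to\cI^\bu$ is both $\sE$-acyclic and coacyclic, so
we may replace $\M^\bu$ with~$\cI^\bu$.

For $\cI^\bu$, either condition is equivalent to contractibility.
For coacyclicity, this follows from~\ref{second-kind}(ii).
If $\cI^\bu$ is $\sE$-acyclic, then each of its comodules of cocycles is
a $d$-th cosyzygy of an object of $\sE$, hence is injective; so
$\cI^\bu$ is contractible.
Part~(b) is dual.
\end{proof}

\section{Resolutions}

\subsection{Embeddings and surjections} \label{embedding}

\begin{lem}
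\textup{(a)} There is an exact endofunctor $J$ of\/ $\cS\simodl$ taking
values in\/ $\sK_\cS$, and a natural injective morphism\/ $\M\to J(\M)$,
such that any morphism from\/ $\M$ to an object of\/ $\sK_\cS$ extends
to $J(\M)$. \par
\textup{(b)} There is an exact endofunctor $G$ of\/ $\cS\sicntr$ taking
values in\/ $\sL_\cS$, and a natural surjective morphism $G(\gP)\to\gP$,
such that any morphism from an object of\/ $\sL_\cS$ to\/ $\gP$ lifts
to $G(\gP)$.
\end{lem}

\begin{proof}
Part~(a): for a comodule $\N$, put $U(\N)=\C\ot_A\N$, and consider $\N$
as a subcomodule of $U(\N)$ via the coaction map.
The functor $U$ is exact and preserves inductive limits.
Hence the functor $\overline U(\N)=U(\N)/\N$ is exact, too.
A comodule $\N$ belongs to $\sK$ if and only if there is a comodule
retraction $U(\N)\to\N$.
Indeed, for $\N=\C\ot_AV$ a retraction is given by the counit applied
to the middle factor of $\C\ot_A\C\ot_AV$, and the existence of
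a retraction passes to direct summands.
We will adjoin a retraction to $\M$ freely.

We construct a chain of semimodules
$0=\M_{-1}\subset\M_0=\M\subset\M_1\subset\dotsb$ together with comodule
morphisms $r_n\colon U(\M_{n-1})\to\M_n$, starting with $r_0=0$.
The restriction of $r_n$ to $\M_{n-1}$ will be the inclusion, and
$r_{n+1}$ will extend~$r_n$.

Suppose that $\M_n$ and $r_n$ have been constructed.
Consider the subcomodule
$$
 \cW_n=U(\M_{n-1})+\M_n\subset U(\M_n).
$$
Exactness of $\overline U$ gives
$$
 U(\M_{n-1})\cap\M_n=\M_{n-1}, \qquad
 U(\M_n)/\cW_n\simeq\overline U(\M_n/\M_{n-1}).
$$
By the first equality, $r_n$ and the identity of $\M_n$ define
a comodule morphism $w_n\colon\cW_n\to\M_n$.
By adjunction, we get a semimodule morphism $T(\cW_n)\to\M_n$.
Define $\M_{n+1}$ as the pushout of the diagram of semimodules
$$
 TU(\M_n)\longleftarrow T(\cW_n)\rarrow\M_n,
$$
and $r_{n+1}$ as the composition $U(\M_n)\to TU(\M_n)\to\M_{n+1}$.
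Then $r_{n+1}$ extends $w_n$, as required.
Since $T$ is exact, the morphism $\M_n\to\M_{n+1}$ is injective and
\begin{equation} \label{layers}
 \M_{n+1}/\M_n\simeq T\overline U(\M_n/\M_{n-1}).
\end{equation}

Put $J(\M)=\varinjlim\M_n$.
The inductive limit of the morphisms $r_n$ is a retraction
$U(J(\M))\to J(\M)$, so $J(\M)\in\sK_\cS$.
The construction is functorial and additive in~$\M$.
By~\eqref{layers}, the functor $\M\mapsto\M_n/\M_{n-1}$ is isomorphic to
$(T\overline U)^n$, hence exact.
By induction, the functors $\M\mapsto\M_n$ are exact, and therefore so
is~$J$.

Let $f_0\colon\M\to\N$ be a morphism to a semimodule $\N\in\sK_\cS$.
Choose a comodule retraction $\rho\colon U(\N)\to\N$, and put
$f_{-1}=0$.
We extend $f_0$ successively to semimodule morphisms
$f_n\colon\M_n\to\N$ satisfying $f_nr_n=\rho\,U(f_{n-1})$.
Given $f_n$, the comodule morphism $\rho\,U(f_n)\colon U(\M_n)\to\N$
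restricts to $f_nr_n$ on $U(\M_{n-1})$ and to $f_n$ on~$\M_n$.
So it restricts to $f_nw_n$ on~$\cW_n$.
The adjoint morphism $TU(\M_n)\to\N$ and the morphism $f_n$ therefore
define a morphism $f_{n+1}$ from the pushout, and
$f_{n+1}r_{n+1}=\rho\,U(f_n)$.
The inductive limit of the $f_n$ is the desired extension.

Part~(b) is obtained by reversing the arrows.
One replaces $U$ with $\Hom_A(\C,{-})$, the coaction with
the contraaction, and $T$ with $\Cohom_\C(\cS,{-})$.
This produces a tower of surjective morphisms
$\dotsb\to\gP_1\to\gP_0=\gP$, where each $\gP_n$ is an exact functor
of $\gP$, and one puts $G(\gP)=\varprojlim\gP_n$.
Only the passage to the limit needs a comment.
The functor $\Hom_A(\C,{-})$ preserves projective limits, and these are
computed in abelian groups by~\ref{contra-facts}.
Since the transition morphisms are surjective, the functor $G$ is exact
and the morphism $G(\gP)\to\gP$ is surjective.
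\end{proof}

\begin{rmk}
For $\cS=\C$, the functors $J(\M)=\C\ot_A\M$ and
$G(\gP)=\Hom_A(\C,\gP)$ already have all the properties stated in
the Lemma, because the coaction and contraaction maps split over~$A$.
\end{rmk}

\subsection{Resolutions of complexes} \label{resolutions}
Let $J$ and $G$ be any functors as in Lemma~\ref{embedding}.
For a complex of semimodules $\M^\bu$, put $\M_{(0)}^\bu=\M^\bu$ and
$\M_{(p+1)}^\bu=J(\M_{(p)}^\bu)/\M_{(p)}^\bu$.
We obtain an exact sequence of complexes
\begin{equation} \label{right-resolution}
 0\rarrow\M^\bu\rarrow J(\M_{(0)}^\bu)\rarrow J(\M_{(1)}^\bu)
 \rarrow J(\M_{(2)}^\bu)\rarrow\dotsb
\end{equation}
Let $\boJ(\M^\bu)$ be the direct sum total complex of
$J(\M_{(0)}^\bu)\to J(\M_{(1)}^\bu)\to\dotsb$.
This is a complex over~$\sK_\cS$.
Dually, using $G$, kernels, and the product total complex, we assign to
a complex of semicontramodules $\gP^\bu$ a complex $\boG(\gP^\bu)$
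over~$\sL_\cS$.

The functors $\boJ$ and $\boG$ preserve exact triples of complexes.
The first one preserves boundedness from below, and the second one
preserves boundedness from above.

\begin{lem}
\textup{(a)} The cone of the morphism\/ $\M^\bu\to\boJ(\M^\bu)$ is
coacyclic, and any morphism from it to a complex over\/ $\sK_\cS$ is
homotopic to zero.
Hence\/ $\boJ$ defines a left adjoint functor to the embedding\/
$\Hot(\sK_\cS)\to\Hot(\cS\simodl)$. \par
\textup{(b)} The cone of the morphism\/ $\boG(\gP^\bu)\to\gP^\bu$ is
contraacyclic, and any morphism into it from a complex over\/ $\sL_\cS$
is homotopic to zero.
Hence\/ $\boG$ defines a right adjoint functor to the embedding\/
$\Hot(\sL_\cS)\to\Hot(\cS\sicntr)$.
\end{lem}

\begin{proof}
Part~(a): the cone $\cZ^\bu$ is the direct sum total complex
of~\eqref{right-resolution}, so it is coacyclic
by~\ref{second-kind}(i).
It is the union of the subcomplexes $\cZ_p^\bu$, \ $p\ge0$, where
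$\cZ_p^\bu$ is the total complex of
$$
 \M^\bu\rarrow J(\M_{(0)}^\bu)\rarrow\dotsb\rarrow
 J(\M_{(p-1)}^\bu)\rarrow\M_{(p)}^\bu.
$$
The complexes $\cZ_0^\bu$ and $\cZ_{p+1}^\bu/\cZ_p^\bu$ are shifted cones
of identity morphisms, hence contractible.
Let $\N^\bu$ be a complex over~$\sK_\cS$.
By the extension property of $J$, the restriction maps
$\Hom_\cS(\cZ_{p+1}^\bu,\N^\bu)\to\Hom_\cS(\cZ_p^\bu,\N^\bu)$ are
surjective.
Their kernels $\Hom_\cS(\cZ_{p+1}^\bu/\cZ_p^\bu,\N^\bu)$ are acyclic.
So $\Hom_\cS(\cZ^\bu,\N^\bu)$ is the projective limit of a tower of
acyclic complexes and surjective maps, and is therefore acyclic.
Part~(b) is dual.
\end{proof}

\section{Semimodule-Semicontramodule Correspondence}

\subsection{Corresponding quotient categories} \label{quotients}
Let $\sN$ be a thick subcategory of $\Hot(\sK)$.
Denote by $\sN_\cS\subset\Hot(\sK_\cS)$ its preimage under the forgetful
functor, and put
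\begin{align*}
 \sN^\co&=\{\,\M^\bu\in\Hot(\cS\simodl)\mid
   \boJ(\M^\bu)\in\sN_\cS\,\}, \\
 \sN^\ctr&=\{\,\gP^\bu\in\Hot(\cS\sicntr)\mid
   \Phi\boG(\gP^\bu)\in\sN_\cS\,\}.
\end{align*}
These are thick subcategories, since adjoints of triangulated functors
are triangulated.

\begin{prop}
The embedding and the termwise functor\/ $\Psi$ induce triangulated
equivalences
$$
 \Hot(\cS\simodl)/\sN^\co\longleftarrow\Hot(\sK_\cS)/\sN_\cS
 \rarrow\Hot(\cS\sicntr)/\sN^\ctr.
$$
\end{prop}

\begin{proof}
The functor $\boJ$ is left adjoint to a fully faithful embedding.
So the morphism $\M^\bu\to\boJ(\M^\bu)$ is a homotopy equivalence when
$\M^\bu$ is a complex over $\sK_\cS$, and for any $\M^\bu$ it becomes
one after applying~$\boJ$.
Thus the embedding takes $\sN_\cS$ into $\sN^\co$, the functor $\boJ$
takes $\sN^\co$ into $\sN_\cS$, and the cone of $\M^\bu\to\boJ(\M^\bu)$
always lies in~$\sN^\co$.
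Hence the two functors induce mutually inverse equivalences of
the quotient categories.
The dual argument together with~\eqref{underived} gives the second
equivalence.
\end{proof}

\subsection{Main theorem for semimodules and semicontramodules}
\label{main-theorem}
We keep the assumptions of~\ref{setting}; the ring $A$ is arbitrary.

\begin{thm}
\textup{(a)} The functors\/ $\Psi$ and\/ $\Phi$, applied termwise to
complexes over\/ $\sK_\cS$ and\/ $\sL_\cS$, induce mutually inverse
triangulated equivalences
$$
 \mathbb R\Psi\colon\sD^\rel(\cS\simodl)\simeq
 \sD^\rel(\cS\sicntr):\!\mathbb L\Phi.
$$

\textup{(b)} Any absolutely acyclic complex of semimodules is relatively
coacyclic, and any relatively coacyclic complex is acyclic.
The same holds for relatively contraacyclic complexes of
semicontramodules.
There are natural fully faithful functors
$$
 \sD^+(\cS\simodl)\rarrow\sD^\rel(\cS\simodl), \qquad
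 \sD^-(\cS\sicntr)\rarrow\sD^\rel(\cS\sicntr).
$$

\textup{(c)} If $A$ has finite left homological dimension, then\/
$\sD^\rel=\sD^\si$ on both sides, and the equivalence in
part~\textup{(a)} is that of\/ \cite[Corollary~6.3]{P}. \par
\textup{(d)} If\/ $\C=A$, then both sides are the conventional derived
category of modules over the ring\/~$\cS$. \par
\textup{(e)} Morphisms between any two objects of a relative semiderived
category form a set.
\end{thm}

\begin{proof}
Let $\sN\subset\Hot(\sK)$ consist of the $\sE$-acyclic complexes.
Then $\sN^\co$ is the class of relatively coacyclic complexes.
By Lemma~\ref{exact-equivalence}, $\sN^\ctr$ is the class of relatively
contraacyclic complexes.
So part~(a) is a case of Proposition~\ref{quotients}, with
$\mathbb R\Psi=\Psi\boJ$ and $\mathbb L\Phi=\Phi\boG$.
In parts (b)--(d) we consider semimodules; the arguments for
semicontramodules are dual.

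Part~(b): let $\M^\bu$ be the total complex of an exact triple of
complexes.
Applying $\boJ$ to the triple, we get an exact triple of complexes
over~$\sK_\cS$.
Its total complex $\N^\bu$ is $\sE$-acyclic by~\ref{exact-acyclic}.
The cone of $\M^\bu\to\N^\bu$ is an iterated cone of three complexes
left orthogonal to $\Hot(\sK_\cS)$.
Hence $\boJ(\M^\bu)$ is homotopy equivalent to $\N^\bu$, and $\M^\bu$ is
relatively coacyclic.
A relatively coacyclic complex is acyclic, because
$\M^\bu\to\boJ(\M^\bu)$ is always a quasi-isomorphism.

If $\M^\bu$ is acyclic and bounded from below, then so is
$\boJ(\M^\bu)$.
The comodules of cocycles of $\boJ(\M^\bu)$ then belong to $\sE$, by
Lemma~\ref{closure} and induction.
So a complex bounded from below is relatively coacyclic if and only if
it is acyclic, and we get a functor from $\sD^+(\cS\simodl)$.
Any morphism from a relatively coacyclic complex $\cZ^\bu$ to a complex
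bounded from below factorizes through a canonical truncation
$\tau_{\ge n}\cZ^\bu$, which is acyclic and bounded from below.
By the calculus of fractions, the functor is fully faithful.

Part~(c): by Lemma~\ref{resolutions}, $\M^\bu$ is coacyclic over $\C$ if
and only if $\boJ(\M^\bu)$ is.
By Lemma~\ref{finite-dimension}, this means that $\boJ(\M^\bu)$ is
$\sE$-acyclic.
The equivalence of~\cite{P} is defined by applying $\Psi$ termwise to
complexes of $\C/A$-injective semimodules, and these include
the complexes over~$\sK_\cS$.

Part~(d): here $\sK=\sE=A\modl$, so $\M^\bu\to\boJ(\M^\bu)$ is a homotopy
equivalence and $\sE$-acyclicity is the usual acyclicity.

Part~(e): we work in $\Hot(\sK_\cS)/\sN_\cS$.
Let $\M^\bu$ be a complex over $\sK_\cS$, and $\kappa$ be an infinite
cardinal bounding the cardinalities of $A$, $\C$, $\cS$, and the terms
of~$\M^\bu$.
We claim that any morphism of complexes $\M^\bu\to\N^\bu$ with
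$\N^\bu\in\sN_\cS$ factorizes through a subcomplex $\N_0^\bu\in\sN_\cS$
of cardinality at most~$\kappa$.

An object of $\sE$ is obtained from coinduced comodules in finitely many
steps.
So the relation $\N^\bu\in\sN_\cS$ is witnessed by countably many
comodules and $A$-modules, together with exact triples, split
embeddings with their retractions, and isomorphisms of some of
the comodules with those coinduced from the $A$-modules.
We seek submodules of cardinality at most $\kappa$ in all of these that
contain the image of $\M^\bu$ and inherit all these data, the coactions,
and the semiactions.
The functors $\C\ot_A{-}$ and $T$ are exact, preserve unions of chains,
and preserve the bound $\kappa$ on cardinality.
Each requirement says that every element of a chosen submodule, or of
its image under one of these functors, has its image or some preimage
in another such module.
For the elements already chosen, it can be met by adjoining at most
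$\kappa$ elements.
Meeting each requirement infinitely often in the course of countably
many steps and taking the unions proves the claim.

A morphism from $\M^\bu$ in the quotient category is a fraction whose
denominator is the map to $\M^\bu$ from the cocone of some
$\M^\bu\to\N^\bu$ as above.
The corresponding map from the cocone of $\M^\bu\to\N_0^\bu$ factorizes
through it.
So a set of denominators suffices.
\end{proof}

\begin{qst}
For a complex over $\sK_\cS$, relative coacyclicity depends only on
the underlying complex of comodules.
We do not claim this for arbitrary complexes of semimodules.
In particular, is every complex of semimodules that is contractible over
$\C$ relatively coacyclic?
\end{qst}

\subsection{Quotients of the semiderived categories} \label{criterion}
Call a Verdier quotient of a coderived, contraderived, or semiderived
category \emph{admissible} if only acyclic complexes vanish in it.

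\begin{thm}
The following conditions on the coring\/ $\C$ are equivalent.
\begin{enumerate}
\item[(i)] There is an equivalence between admissible quotients of\/
$\sD^\co(\C\comodl)$ and\/ $\sD^\ctr(\C\contra)$ that takes every
complex\/ $\M^\bu$ over\/ $\sK$ to an object isomorphic to\/
$\Psi(\M^\bu)$.
\item[(ii)] The functor\/ $\Psi$ takes coacyclic complexes over\/ $\sK$
to acyclic complexes, and the functor\/ $\Phi$ takes contraacyclic
complexes over\/ $\sL$ to acyclic complexes.
\item[(iii)] For every semialgebra\/ $\cS$ as in~\textup{\ref{setting}},
the functors\/ $\mathbb R\Psi$ and\/ $\mathbb L\Phi$ descend to
an equivalence between admissible quotients of\/ $\sD^\si(\cS\simodl)$
and\/ $\sD^\si(\cS\sicntr)$, in which the vanishing of a complex depends
only on its underlying complex of comodules or contramodules.
\end{enumerate}
These conditions hold if every comodule is a quotient of
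an $A$-projective comodule and every contramodule embeds into
an $A$-injective contramodule.
\end{thm}

\begin{proof}
An equivalence preserves and reflects zero objects, so (i) implies~(ii).
Taking $\cS=\C$, we see that (iii) implies~(i).

Assume~(ii).
Let $\sN$ be the thick subcategory of $\Hot(\sK)$ generated by
the $\sE$-acyclic complexes, the coacyclic complexes, and the complexes
$\M^\bu$ with $\Psi(\M^\bu)$ contraacyclic.
By (ii) and Lemma~\ref{exact-equivalence}, both $\M^\bu$ and
$\Psi(\M^\bu)$ are acyclic for each generator, hence for all
$\M^\bu\in\sN$.
By Lemma~\ref{resolutions}, the class $\sN^\co$ consists of acyclic
complexes and contains all the complexes coacyclic over~$\C$.
The dual assertion holds for~$\sN^\ctr$.
So Proposition~\ref{quotients} gives an equivalence of admissible
quotients.

Write $\boJ_\C$ for the functor $\boJ$ of the semialgebra~$\C$.
For a complex of semimodules $\M^\bu$, adjunction gives a morphism
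$\boJ_\C(\M^\bu)\to\boJ(\M^\bu)$ in $\Hot(\sK)$ compatible with
the morphisms from~$\M^\bu$.
Its cone is coacyclic, so it lies in~$\sN$.
Thus $\M^\bu\in\sN^\co$ if and only if $\boJ_\C(\M^\bu)\in\sN$.
Together with the dual argument, this proves~(iii).

For the last assertion, take $\cS=\C$ and use the functors $J$ and $G$
from Remark~\ref{embedding}.
If $\cL$ is an $A$-projective comodule, then so are $J(\cL)$ and
$J(\cL)/\cL$.
Hence $\Psi\boJ(\cL)$ is a complex of projective contramodules.
For a contraacyclic complex $\gP^\bu$ over $\sL$ and any~$n$,
Lemma~\ref{resolutions} and~\ref{second-kind}(ii) give
$$
 \Hom_\Hot(\cL,\,\Phi(\gP^\bu)[n])\simeq
 \Hom_\Hot(\Psi\boJ(\cL),\,\gP^\bu[n])=0.
$$
Applying this to a surjection from $\cL$ onto the comodule of
$n$-cocycles of $\Phi(\gP^\bu)$, we see that $\Phi(\gP^\bu)$ is acyclic.
Dually, for an $A$-injective contramodule $\gI$, the complex
$\Phi\boG(\gI)$ consists of injective comodules.
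So $\Hom_\Hot(\Psi(\M^\bu)[n],\gI)=0$ for any coacyclic complex $\M^\bu$
over~$\sK$.
Embedding the cokernels of the differentials of $\Psi(\M^\bu)$ into
such contramodules $\gI$, we see that $\Psi(\M^\bu)$ is acyclic.
\end{proof}

\begin{rmk}
In the cases (c) and (d) of Theorem~\ref{main-theorem}, the quotients
just constructed are the relative semiderived categories.

The sufficient condition holds when $A$ has finite left homological
dimension \cite[Lemma~3.1.3]{P}.
It also holds for $\C=A\ot_k\C_0$, where $\C_0$ is a $k$-projective
coalgebra over a commutative ring $k$ of finite homological dimension
and $A$ is any $k$-algebra.
Indeed, a surjection $\cL\to\M$ from a $k$-projective $\C_0$-comodule
gives a surjection $A\ot_k\cL\to\M$.
An embedding $\gP\to\gI$ into a $k$-injective $\C_0$-contramodule gives
an embedding $\gP\to\Hom_k(A,\gI)$.
With $k=\mathbb Z$, this covers the semialgebras of locally profinite
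groups from \cite[Appendix~E]{P} with coefficients in any commutative
ring.
\end{rmk}

\section{Counterexamples}

\subsection{A coring} \label{coring}
Let $k$ be a field, and put
$$
 B=k\langle x_0,x_1,x_2,\dotsc\rangle/(x_{j+1}x_j\mid j\ge0).
$$
The words with no subword $x_{j+1}x_j$ form a basis of~$B$.
Let $\chi\colon B\to k$ be the homomorphism annihilating all the~$x_j$.
Let $Q=\bigoplus_{j\ge0}Q^j$, where $Q^j=q_jB$ is a free right
$B$-module of rank one, and define an endomorphism $\delta$ of $Q$ by
$\delta(q_j)=q_{j+1}x_j$.
Left multiplication by $x_0$ is injective on $B$, and left multiplication
by $x_{j+1}$ has the kernel~$x_jB$.
So the sequence
\begin{equation} \label{canonaco}
 0\rarrow Q^0\overset\delta\rarrow Q^1\overset\delta\rarrow
 Q^2\rarrow\dotsb
\end{equation}
is exact.
This complex is due to Canonaco (see the end of~\cite{Pbb}).
We build it into a coring.

Put $A=k\times B$ and
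$$
 \C=ke\oplus Q\oplus Bg\oplus Bh.
$$
Here $ke$ is a $k$-$k$-bimodule, $Q$ is a $k$-$B$-bimodule, and $Bg$,
$Bh$ are copies of the $B$-$B$-bimodule $B$; the ring $A$ acts through
its two projections.
So $\C$ is a projective left and right $A$-module.
The counit takes $e$ to $(1,0)$ and $g$ to $(0,1)$, and annihilates
$Q$ and~$h$.
The comultiplication is given by
\begin{gather*}
 \mu(e)=e\ot e,\qquad \mu(g)=g\ot g,\qquad \mu(h)=g\ot h+h\ot g,\\
 \mu(q)=e\ot q+q\ot g+\delta(q)\ot h \quad\text{for $q\in Q$}.
\end{gather*}
The counit axioms are clear.
Coassociativity only needs checking on $q$, where, in view of
$\delta^2=0$, both iterated comultiplications give
$$
 e\ot\mu(q)+q\ot g\ot g+\delta(q)\ot(g\ot h+h\ot g).
$$

Define a bimodule endomorphism $\partial$ of $\C$ by
$\partial(e)=\partial(g)=0$, \ $\partial(h)=g$, and
$\partial(q)=\delta(q)$.
Then $\partial^2=0$ and $\mu\partial=(1\ot\partial)\mu$, so $\partial$
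is an endomorphism of the left comodule~$\C$.

\subsection{Coacyclic and contraacyclic complexes}
\label{counterexample}

\begin{thm}
Let\/ $\C$ be the coring from~\textup{\ref{coring}}. \par
\textup{(a)} There is a nonacyclic complex\/ $\cI^\bu$ of injective
left\/ $\C$-comodules such that\/ $\Psi(\cI^\bu)$ is contraacyclic. \par
\textup{(b)} There is a nonacyclic complex\/ $\gP^\bu$ of projective
right\/ $\C$-contramodules such that\/ $\Phi(\gP^\bu)$ is coacyclic.
\end{thm}

\begin{proof}
Part~(a): put $I_j=\Hom_k(Q^j,k)$ and $I=\Hom_k(Q,k)=\prod_jI_j$.
These are injective left $A$-modules.
Let $\delta^*(f)=f\circ\delta$.
The sequence $\dotsb\to I_1\to I_0\to0$ with the differential $\delta^*$
is dual to~\eqref{canonaco}, so it is exact.
Define a complex of injective comodules by
$$
 \cI^n=\C\ot_AI,\qquad d^n=1\ot\delta^*+(-1)^n\partial\ot1
 \qquad(n\in\mathbb Z).
$$

We have $\Psi(\cI^n)=\prod_j\Hom_A(\C,I_j)$.
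The endomorphism $\partial\ot1$ of $\C\ot_AV$ is natural in $V$, so
$\Psi(\partial\ot1)$ acts in each factor separately.
Place the $j$-th factor of $\Psi(\cI^n)$ in the bidegree $(-j,\,n+j)$.
Then $\Psi(\cI^\bu)$ becomes the product total complex of a bicomplex
all of whose rows are the exact sequence
$$
 \dotsb\rarrow\Hom_A(\C,I_1)\rarrow\Hom_A(\C,I_0)\rarrow0.
$$
By~\ref{second-kind}(i), it is contraacyclic.

As a complex of vector spaces, $\cI^\bu$ has a direct summand with
the terms $Q\ot_BI$ and the differentials
$1\ot\delta^*+(-1)^n\delta\ot1$.
Define $f_0\in I_0$ by $f_0(q_0b)=\chi(b)$.
Then $\delta^*(f_0)=0$ and $\delta(q_0)\ot f_0=q_1\ot x_0f_0=0$, so
$q_0\ot f_0$ is a cocycle of degree~$0$.
The evaluation map $Q\ot_BI\to k$ annihilates the image of
$d^{-1}=1\ot\delta^*-\delta\ot1$ and takes this cocycle to~$1$.
Hence $H^0(\cI^\bu)\ne0$.

Part~(b): define a complex of projective right contramodules by
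$$
 \gP^n=\Hom_{A^{\mathrm{op}}}(\C,Q),\qquad
 d^n(f)=\delta f-(-1)^nf\partial \qquad(n\in\mathbb Z).
$$
The differentials are contramodule morphisms, since $\partial$ is
an endomorphism of the left comodule~$\C$.
We have $\Phi(\gP^n)=\bigoplus_jQ^j\ot_A\C$.
By naturality, as above, $\Phi(\gP^\bu)$ is the direct sum total complex
of a bicomplex all of whose rows are the exact sequence
$0\to Q^0\ot_A\C\to Q^1\ot_A\C\to\dotsb$.
So it is coacyclic.

As a complex of vector spaces, $\gP^\bu$ has a direct summand with
the terms $\Hom_{B^{\mathrm{op}}}(Q,Q)$, in which the identity map is
a cocycle of degree~$0$.
It is not of the form $\delta f+f\delta$, because $\delta$ induces
the zero endomorphism of the nonzero space $Q\ot_Bk$.
Hence $H^0(\gP^\bu)\ne0$.
\end{proof}

\begin{cor}
Consider quotient categories of\/ $\Hot(\C\comodl)$ and\/
$\Hot(\C\contra)$ by thick subcategories of acyclic complexes, where\/
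$\C$ is the coring from~\textup{\ref{coring}}.
Suppose that an equivalence between them agrees with\/ $\Psi$ on
complexes of injective comodules.
Then some contraacyclic complex is nonzero in the second category.

Likewise, for the opposite coring, if such an equivalence agrees with\/
$\Phi$ on complexes of projective contramodules, then some coacyclic
complex is nonzero in the first category.
\end{cor}

\begin{proof}
The complex $\cI^\bu$ is nonzero in the first category, so
$\Psi(\cI^\bu)$ is nonzero in the second one.
For the opposite coring, use $\gP^\bu$ and $\Phi(\gP^\bu)$.
\end{proof}

Thus ``absolutely acyclic'' in Theorem~\ref{main-theorem}(b) cannot be
replaced with ``coacyclic'' or ``contraacyclic'', whichever definition
of the two quotient categories is adopted.
In particular, one cannot require the annihilated complexes of
semimodules to be closed under infinite direct sums, or those of
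semicontramodules to be closed under infinite products.

\subsection{Flat comodules} \label{no-flats}
The next result shows that the dimension hypothesis cannot be dropped
from \cite[Lemmas~1.1.3 and~3.1.3(a)]{P}.

\begin{prop}
Over the coring from~\textup{\ref{coring}}, there is a comodule of
dimension\/~$2$ over $k$ that is not a quotient of any $A$-flat comodule.
\end{prop}

\begin{proof}
An $A$-module is a direct sum $V\oplus N$ of a vector space and
a $B$-module.
A counital coaction of $\C$ in it has the form
$$
 v\longmapsto e\ot v+\sum\nolimits_jq_j\ot a_j(v),\qquad
 n\longmapsto g\ot n+h\ot t(n).
$$
Here $t$ is a $B$-linear endomorphism of $N$, and $a_j\colon V\to N$ are
linear maps such that $a_j(v)=0$ for each $v$ and all large~$j$.
Coassociativity means that
$$
 t^2=0,\qquad ta_0=0,\qquad ta_{j+1}=x_ja_j.
$$
Let $\cL$ be the comodule with $V=N=k$, where $B$ acts through $\chi$, \
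$a_0=1$, and $t$ and all the other $a_j$ vanish.

Consider a comodule $V\oplus N$ with a flat $B$-module~$N$.
Put $x_{-1}=0$.
Taking the tensor product of~\eqref{canonaco} with $N$, we see that
the kernel of $x_j$ in $N$ is $x_{j-1}N$ for all $j\ge0$.
Given $v\in V$, we show by descending induction that
$a_j(v)\in x_{j-1}N+t(N)$.
This is clear for large~$j$.
If $a_{j+1}(v)=x_jy+t(z)$, then
$$
 x_ja_j(v)=ta_{j+1}(v)=x_jt(y),
$$
so $a_j(v)-t(y)\in x_{j-1}N$.
Thus $a_0(v)\in x_{-1}N+t(N)$, and any morphism to $\cL$ annihilates
$a_0(v)$.
Since $a_0$ is injective in $\cL$, the morphism annihilates $v$ as well.
So it is not surjective.
\end{proof}

\begin{rmk}
The construction of $\C$ and the proof of the Proposition remain valid
for $B=k[\epsilon]/\epsilon^2$ with $x_j=\epsilon$ for all $j\ge-1$.
So $A$-flat comodules can fail to generate even when $A$ is
a three-dimensional commutative algebra over a field.
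\end{rmk}

\end{document}
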